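\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{question}[subsection]{Question}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\tf}{\mathfrak{tf}}
\newcommand{\fp}{\mathfrak{fp}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\covm}{\mathrm{cov}(\mathcal{M})}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}

\title{Small maximal triangle-free colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
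A coloring of the pairs from a set with $\kappa$ colors is maximal triangle-free if it has no monochromatic triangle, but acquires one however a new point is added. The standard example has $2^\kappa$ points, and Lambie-Hanson and Soukup asked whether this is the least possible number. We show that, for every infinite cardinal $\kappa$, the answer is independent of $\zfc$. With countably many colors, there is an example on $\omega_1$ after any number of random reals are added to a model of $\ch$. With uncountably many colors, there is an example of size $2^{\aleph_0}$ whenever $\covm = 2^{\aleph_0} \geq \kappa^{++}$. For every regular $\kappa$, we obtain a model with an example of the optimal size $\kappa^+ < 2^\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Paul Erd\H{o}s and Richard Rado, in \cite{er56}, proved that if $\kappa$ is an infinite cardinal and the pairs from a set of size greater than $2^\kappa$ are colored with $\kappa$ colors, then some triangle, and indeed some set of size $\kappa^+$, is monochromatic. The bound cannot be lowered. Give two distinct functions $x, y \in {}^\kappa 2$ the color
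\[
  \Delta_\kappa(x,y) := \min\{k < \kappa \mid x(k) \neq y(k)\}.
\]
Every color class of $\Delta_\kappa$ is bipartite, so there are no monochromatic triangles. This coloring is extremal in a second sense as well: if a single point is added, then a monochromatic triangle appears no matter how the new pairs are colored. A triangle-free coloring with this property is called \emph{maximal}.

Lambie-Hanson and Soukup \cite{lhs} studied the ways in which $\Delta_\kappa$ is extremal. One of their questions is whether it is as small as possible: must every maximal triangle-free coloring with $\kappa$ colors have at least $2^\kappa$ points? They proved that the answer is positive when triangles are replaced by odd cycles, and they left the question for triangles open. Let $\tf(\kappa)$ denote the least size of a set carrying a maximal triangle-free coloring with $\kappa$ colors. It is easy to see that $\kappa^+ \leq \tf(\kappa) \leq 2^\kappa$, so there is something to decide only when $2^\kappa > \kappa^+$. In particular, constructions from $\diamondsuit$, such as the decomposition in \cite{lhs} of the complete graph on $\omega_1$ into countably many triangle-free, uncountably chromatic graphs, do not by themselves settle the matter.

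In this paper, we show that the statement $\tf(\kappa) = 2^\kappa$ is independent of $\zfc$ for every infinite cardinal $\kappa$ (Corollary \ref{main_cor}). For countably many colors, we introduce a cardinal characteristic $\fp$ and prove in Theorem \ref{countable_thm} that $\fp = \aleph_1$ implies $\tf(\omega) = \aleph_1$. The hypothesis holds in any extension of a model of $\ch$ by random reals, so it is compatible with an arbitrarily large continuum. Some hypothesis is needed, since $\tf(\omega) \geq \covm$.

For uncountably many colors, we use a different construction, in which countably many of the colors do almost all of the work. We prove in Theorem \ref{uncountable_thm} that $\tf(\kappa) \leq 2^{\aleph_0}$ whenever $\covm = 2^{\aleph_0}$ and the continuum is at least $\kappa^{++}$, or at least $\kappa^+$ if $\kappa$ is regular. These assumptions place no upper bound on $2^\kappa$.

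The main obstacle in both constructions is that maximality always depends on a single point. If $c$ is a triangle-free coloring on $X$ and $r \in X$, then a new point can be joined safely to all of $X \setminus \{r\}$ by copying $r$. Thus no argument that disregards a small set of vertices can prove maximality by itself. We therefore identify the one or two points that could obstruct a diagonalization, and we treat them individually.

Several ingredients come from earlier work. Defeating a vertex coloring by joining a new vertex to each of its classes goes back to Hajnal and M\'{a}t\'{e} \cite{hm}. The interlacing pattern that keeps our graphs triangle-free is that of the Specker graph of Erd\H{o}s and Rado \cite{er60}. In Section \ref{countable_sec} we realize this pattern inside a color class by attaching each finite tuple to stationarily many countable ordinals, as Lambie-Hanson and Uhrik do in \cite[Section 2]{lhu}. In Section \ref{uncountable_sec} we use a strong coloring of Todorcevic \cite{tod}.

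The paper is organized as follows. Section \ref{admissible_sec} reformulates maximality and gives the lower bounds. Section \ref{fp_sec} introduces $\fp$ and shows that it can be small. Section \ref{countable_sec} contains the construction with countably many colors, and Section \ref{uncountable_sec} contains the construction with uncountably many colors and the independence result. Section \ref{q_sec} lists some questions that we have not been able to answer.

\subsection*{Notation}
The set of $n$-element subsets of $X$ is denoted by $[X]^n$. If $c$ is a function on $[X]^2$, we write $c(x,y)$ for $c(\{x,y\})$. If $a$ is a finite set of ordinals, then $a(0) < a(1) < \cdots$ are its elements. Intervals such as $(\alpha, \beta)$ and $[\alpha,\beta)$ are intervals of ordinals. When $s$ is a partial function, an assertion of the form $s(k) \neq y$ is understood to be true if $s(k)$ is undefined.

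We write $\cont$ for $2^{\aleph_0}$, $\mathfrak{d}$ for the dominating number, and $\covm$ for the least number of meager sets needed to cover ${}^\omega\omega$. Adding constants to the members of a dominating family yields a family of size $\mathfrak{d}$ that dominates every function \emph{everywhere}. The forcing that adds $\lambda$ Cohen subsets of $\mu$ is denoted by $\mathsf{Add}(\mu,\lambda)$. See \cite{blass} for cardinal characteristics and \cite{kunen} for forcing.

\section{Admissible functions} \label{admissible_sec}

Throughout the paper, $\kappa$ is an infinite cardinal. We begin by describing the safe ways of adding a point to a coloring.

\begin{definition}
Suppose that $c : [X]^2 \to \kappa$.
\begin{enumerate}
  \item A set $A \subseteq X$ is \emph{$k$-independent} if $c(x,y) \neq k$ for all distinct $x,y \in A$.
  \item A function $d$ from a subset of $X$ to $\kappa$ is \emph{admissible} if $d^{-1}\{k\}$ is $k$-independent for every $k < \kappa$.
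  \item The coloring $c$ is \emph{triangle-free} if there is no $A \in [X]^3$ such that $c$ is constant on $[A]^2$. It is \emph{maximal triangle-free} if, in addition, there is no $Y \supsetneq X$ such that $c$ extends to a triangle-free coloring $[Y]^2 \to \kappa$.
\end{enumerate}
\end{definition}

If a new point is joined to each $x \in X$ in color $d(x)$, then it lies on no monochromatic triangle exactly when $d$ is admissible. Hence a triangle-free coloring on $X$ is maximal if and only if there is no admissible function with domain $X$. Injective functions are admissible, so $\tf(\kappa) \geq \kappa^+$.

When $X$ is an ordinal, $x \in X$, and $k < \kappa$, we put
\[
  N_k(x) := \{y < x \mid c(y,x) = k\}.
\]
By considering the largest vertex of a triangle, we see that $c$ is triangle-free if and only if $N_k(x)$ is $k$-independent for all $x$ and $k$.

\begin{example}
We recall why $\Delta_\kappa$ is maximal, so that $\tf(\kappa) \leq 2^\kappa$. Suppose that $d : {}^\kappa 2 \to \kappa$ is admissible, and define $x \in {}^\kappa 2$ by recursion. All members of $d^{-1}\{k\}$ that extend $x \restriction k$ take the same value at $k$, so we can choose $x(k)$ so that none of them extends $x \restriction (k+1)$. Then $d(x) \neq k$ for every $k < \kappa$, which is absurd.
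\end{example}

A routine genericity argument gives a better lower bound for countably many colors.

\begin{theorem} \label{lower_thm}
$\tf(\omega) \geq \covm$.
\end{theorem}

\begin{proof}
Suppose that $c : [X]^2 \to \omega$ is maximal triangle-free and $|X| < \covm$. For each $n < \omega$ there is no admissible function from $X$ to $n+1$. By compactness, there is a finite $A_n \subseteq X$ with no admissible function from $A_n$ to $n+1$.

For every $x \in X$ there is $y \in A_n \setminus \{x\}$ with $c(x,y) \geq n$. Otherwise, sending each $y \in A_n \setminus \{x\}$ to $c(x,y)$, and sending $x$ to $n$ if $x \in A_n$, would define such an admissible function. Let $M := \bigcup_{n<\omega} A_n$, a countably infinite set. It follows that, for every $x \in X$, the set
\[
  D_x := \{s \in {}^\omega M \mid \exists k < \omega \ (s(k) \neq x \text{ and } c(x,s(k)) = k)\}
\]
is dense and open. Choose $s \in \bigcap_{x \in X} D_x$, and let $d(x)$ be the least $k$ witnessing $s \in D_x$. Every member of $d^{-1}\{k\}$ is joined to $s(k)$ in color $k$, so $d^{-1}\{k\}$ is $k$-independent. Thus $d$ is admissible, contradicting maximality.
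\end{proof}

\section{Avoiding fixed points} \label{fp_sec}

The proof of Theorem \ref{lower_thm} shows that, in a maximal coloring, every sequence $s$ of vertices must be avoided by some vertex $x$, in the sense that $x$ is not joined to $s(k)$ in color $k$ for any $k$. The following cardinal will allow us to arrange this with few vertices.

\begin{definition}
The cardinal $\fp$ is the least size of a family $\mathcal{H}$ of strictly increasing functions from $\omega$ to $\omega$ such that, for every $s : \omega \to \omega$, there is $h \in \mathcal{H}$ for which $s \circ h$ has only finitely many fixed points.
\end{definition}

Recall that $\mathfrak{r}_\sigma$ is the least size of a family $\mathcal{R}$ of infinite subsets of $\omega$ such that, given countably many subsets of $\omega$, some $R \in \mathcal{R}$ is almost contained in or almost disjoint from each of them. The next lemma shows in particular that $\fp$ is well defined.

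\begin{lemma} \label{fp_bounds}
$\mathfrak{d} \leq \fp \leq \max\{\mathfrak{d}, \mathfrak{r}_\sigma\}$.
\end{lemma}

\begin{proof}
Let $\mathcal{R}$ witness $\mathfrak{r}_\sigma$, and let $\mathcal{G}$ be an everywhere dominating family of size $\mathfrak{d}$. For $R \in \mathcal{R}$ and $g \in \mathcal{G}$, choose a strictly increasing $h_{R,g} : \omega \to R$ with $h_{R,g}(i) > g(i)$ for all $i$. Given $s$, choose $R \in \mathcal{R}$ that is almost contained in or almost disjoint from each fiber of $s$. If $R$ is almost contained in a fiber, then $s \circ h_{R,g}$ is eventually constant for every $g$. Otherwise, choose $g \in \mathcal{G}$ such that $g(i)$ bounds the finite set $R \cap s^{-1}\{i\}$ for each $i$. Then $s \circ h_{R,g}$ has no fixed points. This proves the upper bound.

For the lower bound, let $\mathcal{H}$ witness $\fp$ and let $g : \omega \to \omega$ be strictly increasing. Put $a_0 := 0$ and $a_{n+1} := g(a_n) + 1$, and let $s(k) := a_n$ whenever $a_n \leq k < a_{n+1}$. Choose $h \in \mathcal{H}$ such that $s \circ h$ has finitely many fixed points. For all large $n$, we have $h(a_n) \geq a_n$ and $s(h(a_n)) \neq a_n$, so $h(a_n) \geq a_{n+1}$. If $n$ is large and $a_n \leq m < a_{n+1}$, then
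\[
  h(h(m)) \geq h(a_{n+1}) \geq a_{n+2} > g(m).
\]
Hence $\{h \circ h \mid h \in \mathcal{H}\}$ is a dominating family.
\end{proof}

\begin{lemma} \label{random_lemma}
Suppose that $\ch$ holds. Then every measure algebra forces $\fp = \aleph_1$.
\end{lemma}

\begin{proof}
Let $m$ be the probability measure on the algebra, and let $\dot{s}$ be a name for a function from $\omega$ to $\omega$. Let $p_{i,k}$ be the measure of the Boolean value of ``$\dot{s}(k) = i$''. By a diagonal argument, there is an infinite $H \subseteq \omega$ such that $p_i := \lim_{k \in H} p_{i,k}$ exists for every $i$. Since $\sum_i p_{i,k} = 1$ for each $k$, we have $\sum_i p_i \leq 1$.

Choose a strictly increasing $h : \omega \to H$ with $p_{i,h(i)} \leq p_i + 2^{-i}$ for all $i$. Then $\sum_i p_{i,h(i)} < \infty$. By the Borel--Cantelli lemma, the Boolean value of ``$\dot{s} \circ h$ has infinitely many fixed points'' has $m$-measure zero. Therefore the $\aleph_1$ strictly increasing functions of the ground model form a family as in the definition of $\fp$. The extension preserves cardinals, and $\fp \geq \mathfrak{d} \geq \aleph_1$.
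\end{proof}

We will need to eliminate the finitely many fixed points. This is impossible for a constant function, and that turns out to be the only exception.

\begin{lemma} \label{exact_lemma}
Suppose that $\fp = \aleph_1$ and $\omega \leq \alpha < \omega_1$. There is a family $\mathcal{E}_\alpha$ of at most $\aleph_1$ injections from $\alpha$ to $\omega$, each with co-infinite range, that has the following property. If $s$ is a partial function from $\omega$ to $\alpha$ and for every $y < \alpha$ there is $k$ with $s(k) \neq y$, then there is $e \in \mathcal{E}_\alpha$ such that $s(e(y)) \neq y$ for all $y < \alpha$.
\end{lemma}

\begin{proof}
Composing with a bijection, we may assume that $\alpha = \omega$. Let $\mathcal{H}$ witness $\fp = \aleph_1$. Let $\mathcal{E}_\alpha$ consist of the injections that differ in finitely many places from $y \mapsto 2h(y)$ for some $h \in \mathcal{H}$.

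Fix $s$ as in the statement. Applying the property of $\mathcal{H}$ to any total extension of $k \mapsto s(2k)$, we find $e \in \mathcal{E}_\alpha$ such that $F := \{y \mid s(e(y)) = y\}$ is finite. Choose $e$ so that $|F|$ is minimal, and suppose that $y \in F$. Pick $k$ with $s(k) \neq y$. If $k \notin \ran(e)$, redefine $e(y)$ to be $k$. If $k = e(y')$, then $y' \neq y$, and we exchange the values of $e$ at $y$ and $y'$. This does not put $y'$ into $F$, because $s(e(y)) = y \neq y'$. In both cases we obtain a member of $\mathcal{E}_\alpha$ with smaller $F$, which is a contradiction.
\end{proof}

\section{A maximal triangle-free coloring on \texorpdfstring{$\omega_1$}{omega1}} \label{countable_sec}

In the coloring below, each set $N_k(x)$ is finite and has two parts. The first is a single point $\pi_k(x)$, and these points ensure that every pair receives a color. The second is a finite set $F_k(x)$, whose purpose is to meet the $k$-th class of a potential admissible function. We will see that, for each $k$, only one value of $\pi_k(x)$ can prevent this, and Lemma \ref{exact_lemma} will let us avoid these values for all $k$ at once.

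\begin{theorem} \label{countable_thm}
Suppose that $\fp = \aleph_1$. Then there is a maximal triangle-free coloring $c : [\omega_1]^2 \to \omega$.
\end{theorem}

\begin{proof}
By Lemma \ref{fp_bounds}, there is an everywhere dominating family $\mathcal{G}$ of size $\aleph_1$. Fix families $\mathcal{E}_\alpha$ as in Lemma \ref{exact_lemma}, and fix an injection $\iota_\beta : \beta \to \omega$ for each $\beta < \omega_1$. There are $\aleph_1$ quadruples $q = (\alpha, \beta, e, g)$ with $\omega \leq \alpha < \beta < \omega_1$, $e \in \mathcal{E}_\alpha$, and $g \in \mathcal{G}$. Assign to them pairwise disjoint stationary sets $T_q \subseteq \omega_1 \setminus (\beta+1)$. Call $x$ \emph{active} if it belongs to some $T_q$, and in that case write $\alpha_x$ and $\beta_x$ for the first two entries of $q$. For active $x$, let
\[
  P(x) := \{y \in (\alpha_x, \beta_x) \mid y \text{ is active and } \beta_y < \alpha_x\}.
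\]
Thus $y \in P(x)$ means that $\alpha_y < \beta_y < \alpha_x < y < \beta_x < x$.

By recursion on $x < \omega_1$, we partition $x$ into finite, possibly empty sets $N_k(x)$ for $k < \omega$, and we put $c(y,x) := k$ for $y \in N_k(x)$. The set $N_k(x)$ will consist of an ordinal $\pi_k(x)$, which may be undefined, together with a finite set $F_k(x)$. If $x$ is not active, let all the sets $F_k(x)$ be empty, and let $k \mapsto \pi_k(x)$ be any bijection from a subset of $\omega$ onto $x$.

Suppose that $x \in T_q$, where $q = (\alpha,\beta,e,g)$. Enumerate $[\alpha, x)$ in order type at most $\omega$. We proceed by recursion on $k$, saying that an ordinal is \emph{used} once it has been placed in some $N_j(x)$.

If $k \in \ran(e)$, let $\pi_k(x) := e^{-1}(k)$. Otherwise, let $\pi_k(x)$ be the first unused member of $[\alpha,x)$ in the enumeration, if there is one. Write $z$ for $\pi_k(x)$; if it is undefined, all references to $z$ are to be ignored. Choose a natural number $n_k(x) \geq k$ that exceeds $\iota_\beta(y)$ for every $y < \beta$ that has been used so far or belongs to $N_k(z)$. Here $z$ counts as used. Let $F_k(x)$ be the set of all $y \in P(x)$ such that
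\begin{enumerate}
  \item $n_k(x) \leq \iota_\beta(y) \leq g(n_k(x))$;
  \item $\pi_k(y)$ is undefined or less than $\alpha$; and
  \item $z \notin N_k(y)$.
\end{enumerate}
Each ordinal below $\alpha$ is used exactly once, through $e$. By (1), no member of $[\alpha,x)$ is used twice, and all of them are eventually used because $\ran(e)$ is co-infinite. This completes the construction.

\begin{claim}
The coloring $c$ is triangle-free.
\end{claim}

\begin{proof}
We check that each $N_k(x)$ is $k$-independent, which is clear if $x$ is not active. Suppose that $x$ is active and $y \in F_k(x)$. We have $F_k(y) \subseteq \beta_y < \alpha_x$, so (2) gives $N_k(y) \subseteq \alpha_x$. As $F_k(x)$ lies above $\alpha_x$, it follows that $F_k(x)$ is $k$-independent. If $z = \pi_k(x)$ is defined, then $y \notin N_k(z)$ by (1) and $z \notin N_k(y)$ by (3). Hence $c(y,z) \neq k$.
\end{proof}

To prove that $c$ is maximal, suppose that $d : \omega_1 \to \omega$ is admissible. A \emph{$k$-batch} is an uncountable set $Y \subseteq d^{-1}\{k\}$ of active ordinals on which $\alpha_y$ and $\beta_y$ are constant, and on which $\pi_k(y)$ is either constant or everywhere undefined. Denote the constant values by $\alpha_Y$, $\beta_Y$, and $r_Y$. Note that
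\begin{equation} \label{batch_eq}
  N_k(y) \subseteq \{r_Y\} \cup (\alpha_Y, \beta_Y) \quad \text{for all } y \in Y, \tag{$*$}
\end{equation}
where $\{r_Y\}$ is omitted if $r_Y$ is undefined.

Call $k$ \emph{large} if there are $k$-batches $Y$ with $\alpha_Y$ arbitrarily high in $\omega_1$. Fix $\xi < \omega_1$ such that $\alpha_Y \leq \xi$ whenever $k$ is not large and $Y$ is a $k$-batch. For each large $k$, choose $k$-batches $Y^0_k$ and $Y^1_k$ such that $\alpha_{Y^1_k}$ exceeds $\beta_{Y^0_k}$ and, if it is defined, $r_{Y^0_k}$. Define a partial function $s$ on $\omega$ by letting $s(k) := r_{Y^1_k}$ whenever $k$ is large and $r_{Y^1_k}$ is defined.

For every $r < \omega_1$ we have $s(d(r)) \neq r$. Indeed, if $k = d(r)$ and $s(k) = r$, then any $y \in Y^1_k$ satisfies $c(r,y) = k = d(r) = d(y)$, contradicting admissibility. We can therefore make the following choices, in order.
\begin{itemize}
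  \item Choose a countably infinite ordinal $\alpha > \xi$ that exceeds $\beta_Y$ and $r_Y$ for each of the chosen batches $Y$.
  \item Using Lemma \ref{exact_lemma}, choose $e \in \mathcal{E}_\alpha$ such that $s(e(y)) \neq y$ for all $y < \alpha$.
  \item Choose $\beta \in (\alpha, \omega_1)$ such that each of the chosen batches has infinitely many elements in $(\alpha,\beta)$.
  \item Choose $g \in \mathcal{G}$ such that, whenever $n < \omega$, $k \leq n$ is large, and $i < 2$, there is $y \in Y^i_k \cap (\alpha,\beta)$ with $n \leq \iota_\beta(y) \leq g(n)$.
\end{itemize}
Let $q := (\alpha,\beta,e,g)$. By Fodor's lemma, the stationary set $T_q$ contains a $k$-batch for some $k$, and this $k$ is large because $\alpha > \xi$. Fix $x \in T_q$ with $d(x) = k$, and write $z$ for $\pi_k(x)$.

We claim that there is $i < 2$ such that $z \notin N_k(y)$ for all $y \in Y^i_k$. We may assume that $z$ is defined. Then $s(k) \neq z$: if $z < \alpha$, this holds because $k = e(z)$, and if $z \geq \alpha$, it holds because the values of $s$ are below $\alpha$. If $i = 0$ does not work, then \eqref{batch_eq} gives $z < \alpha_{Y^1_k}$. Since $s(k) \neq z$, another application of \eqref{batch_eq} shows that $i = 1$ works.

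As $n_k(x) \geq k$, there is $y \in Y^i_k \cap (\alpha,\beta)$ with $n_k(x) \leq \iota_\beta(y) \leq g(n_k(x))$. By the choice of $\alpha$, this $y$ lies in $P(x)$ and satisfies (2), and by the choice of $i$ it satisfies (3). Hence $y \in F_k(x)$, so $c(y,x) = k = d(y) = d(x)$. This contradicts the admissibility of $d$.
\end{proof}

\section{Uncountably many colors} \label{uncountable_sec}

When $\kappa$ is uncountable, we use the finite and the infinite colors in different ways. Almost all pairs will receive finite colors, chosen so that any admissible function is unable to take finite values on a certain block of vertices. The infinite colors will then defeat the function inside that block.

The blocks come from the next lemma. It uses the following theorem of Todorcevic \cite{tod}: if $\theta$ is the successor of a regular cardinal, then there is $o : [\theta]^2 \to \theta$ that maps $[A]^2$ onto $\theta$ for every unbounded $A \subseteq \theta$.

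\begin{lemma} \label{block_lemma}
Suppose that $\theta > \kappa$ is the successor of a regular cardinal. There are pairwise edge-disjoint triangle-free graphs $E_h$, for $h < \kappa$, on the vertex set $[\theta]^3$ such that, for every $d : [\theta]^3 \to \kappa$, there are $h < \kappa$ and $\{a,b\} \in E_h$ with $d(a) = d(b) = h$.
\end{lemma}

\begin{proof}
Fix $o$ as above, and put $\{a,b\} \in E_h$ if
\[
  a(0) < a(1) < b(0) < a(2) < b(1) < b(2)
\]
and $o(a(0),b(0)) = h$. These graphs are edge-disjoint. If $a$, $b$, and $b'$ formed a triangle with $a(0) < b(0) < b'(0)$, then we would have $a(2) < b(1) < b'(0) < a(2)$, so they are triangle-free.

Fix $d : [\theta]^3 \to \kappa$, and recall that $\theta$ is regular. For $\xi < \eta < \theta$, choose $h_{\xi,\eta}$ such that $d(\{\xi,\eta,\zeta\}) = h_{\xi,\eta}$ for unboundedly many $\zeta$. For $\xi < \theta$, choose $h_\xi$ such that $h_{\xi,\eta} = h_\xi$ for unboundedly many $\eta$. Finally, choose $h$ and an unbounded $A \subseteq \theta$ such that $h_\xi = h$ for all $\xi \in A$. For each $\xi \in A$, fix $\eta_\xi > \xi$ with $h_{\xi,\eta_\xi} = h$. After thinning out $A$, we may assume that $\eta_\xi < \xi'$ whenever $\xi < \xi'$ are in $A$.

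Pick $\xi < \xi'$ in $A$ with $o(\xi,\xi') = h$. Now successively pick $\zeta > \xi'$ with $d(\{\xi,\eta_\xi,\zeta\}) = h$, then $\eta' > \zeta$ with $h_{\xi',\eta'} = h$, and then $\zeta' > \eta'$ with $d(\{\xi',\eta',\zeta'\}) = h$. The triples $\{\xi,\eta_\xi,\zeta\}$ and $\{\xi',\eta',\zeta'\}$ are as required.
\end{proof}

\begin{theorem} \label{uncountable_thm}
Suppose that $\kappa$ is uncountable, $\theta$ is the successor of a regular cardinal, and $\kappa < \theta \leq \cont = \covm$. Then there is a maximal triangle-free coloring $c : [\cont]^2 \to \kappa$.
\end{theorem}

\begin{proof}
A \emph{task} is a triple $\tau = (\delta, \vec{Z}, p)$ such that
\begin{itemize}
  \item $\delta < \cont$;
  \item $\vec{Z} = \langle Z_k \mid k < \omega \rangle$ is a sequence of pairwise disjoint, countable, possibly empty subsets of $\delta$; and
  \item $p$ is a function from a set of at most two elements of $\delta$ to $\kappa$, and $p(u) = k$ whenever $u \in \dom(p) \cap Z_k$.
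\end{itemize}
There are $\cont$ tasks. Assign to them pairwise disjoint sets $W_\tau \subseteq \cont \setminus \delta$ of size $\theta$, and on each $W_\tau$ fix a copy $\langle E^\tau_h \mid h < \kappa \rangle$ of the graphs from Lemma \ref{block_lemma}.

Once $c$ is defined on a set containing $u$ and all of the sets $Z_k$, we say that $u$ is \emph{free} for $\vec{Z}$ if there are infinitely many $k < \omega$ such that either $Z_k = \emptyset$ or $c(u,z) \neq k$ for some $z \in Z_k \setminus \{u\}$.

By recursion on $x < \cont$, we define $c(u,x)$ for all $u < x$, together with functions $f_x, g_x : \omega \to \omega$. We maintain the following requirements.
\begin{enumerate}
  \item For every $k < \kappa$, the set $N_k(x)$ is $k$-independent.
  \item If $k < \omega$ and $u \in N_k(x)$, then $f_u(k) \neq f_x(k)$.
  \item For every $k < \omega$, the set $\{f_u(k) \mid u \in N_k(x)\}$ has at most two elements. For all but finitely many $k < \omega$, there is at most one $u \in N_k(x)$ with $f_u(k) \neq g_x(k)$.
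  \item If $A \subseteq x+1$ and $|A| \leq 3$, then there are infinitely many $k$ for which the values $f_u(k)$, for $u \in A$, are pairwise distinct.
  \item If $u < x$, then $g_u(k) \neq g_x(k)$ for infinitely many $k$.
\end{enumerate}

Suppose that we have reached stage $x$. Say that $x$ \emph{acts for} the task $\tau = (\delta,\vec{Z},p)$ if $x \in W_\tau$, the function $p$ is admissible, and every $u \in x \setminus \dom(p)$ is free for $\vec{Z}$. If $x$ acts for no task, we carry out the step below with $p = \emptyset$ and with every $Z_k$ empty, and we omit clause (c). In either case, $p$ is admissible and every $u \in x \setminus \dom(p)$ is free.

Let $K := \omega \setminus \ran(p)$, a cofinite subset of $\omega$. For $k < \omega$, let $Q_k$ be the set of all triples $(i,j,z)$ such that $i$ and $j$ are distinct natural numbers and
\begin{itemize}
  \item if $k \in K$ and $Z_k \neq \emptyset$, then $z \in Z_k$ and $i \neq f_z(k)$;
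  \item otherwise, $z$ is a dummy symbol $\ast$ and $i \neq f_u(k)$ for all $u \in p^{-1}\{k\}$.
\end{itemize}
Each $Q_k$ is countably infinite, so $\prod_{k<\omega} Q_k$ is homeomorphic to ${}^\omega\omega$. We will choose a point $\langle (f_x(k), g_x(k), z_k) \mid k < \omega \rangle$ of this space satisfying (4), (5), and the following requirement.
\begin{enumerate}
  \item[(6)] For every $u \in x \setminus \dom(p)$, there is $k \in K$ such that $g_x(k) = f_u(k)$ and either $z_k = \ast$, or else $z_k \neq u$ and $c(u,z_k) \neq k$.
\end{enumerate}
In each $Q_k$, the entries $z$ and $j$ can be chosen independently, after which all but finitely many values of $i$ are allowed. Hence each instance of (5) holds on a comeager set. So does each instance of (4) with $x \in A$, since (4) already holds for $A \setminus \{x\}$. Each instance of (6) holds on a dense open set, because $u$ is free. There are fewer than $\cont = \covm$ instances in all, so the required point exists.

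For $u < x$, we now define $c(u,x)$ as follows.
\begin{enumerate}
  \item[(a)] If $u \in \dom(p)$, let $c(u,x) := p(u)$.
  \item[(b)] If $u = z_k$ for some $k \in K$, let $c(u,x) := k$.
  \item[(c)] If $\{u,x\} \in E^\tau_h$, where $\omega \leq h < \kappa$ and $h \notin \ran(p)$, let $c(u,x) := h$.
  \item[(d)] Otherwise, let $c(u,x)$ be the least $k$ given by (6).
\end{enumerate}
The definition of a task, together with the fact that $W_\tau \cap \delta = \emptyset$, ensures that these clauses do not conflict.

Requirement (2) follows from the definition of $Q_k$. We check (1) and (3) one color at a time. If $k \in \ran(p)$, then $N_k(x) = p^{-1}\{k\}$, which is $k$-independent and has at most two elements. If $k \in K$, then every $u \in N_k(x)$ other than $z_k$ satisfies $f_u(k) = g_x(k)$. This proves (3). By (2) at earlier stages, no two such $u$ are joined in color $k$, and by (6) none of them is joined to $z_k$ in color $k$. Finally, suppose that $h \geq \omega$ and $h \notin \ran(p)$. Then $N_h(x)$ consists of $E^\tau_h$-neighbors of $x$. Two members of $W_\tau$ can receive the color $h$ only through clause (c), since clause (a) joins members of $W_\tau$ only to ordinals below $\delta$. As $E^\tau_h$ is triangle-free, $N_h(x)$ is $h$-independent. This completes the construction, and $c$ is triangle-free by (1).

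To prove that $c$ is maximal, suppose that $d : \cont \to \kappa$ is admissible. For $k < \omega$, let $Y_k := d^{-1}\{k\}$, and let $L$ be the set of $k < \omega$ for which $Y_k$ is unbounded in $\cont$.

\begin{claim} \label{task_claim}
There are $\delta < \cont$ and a sequence $\vec{Z}$ of countable sets $Z_k \subseteq Y_k \cap \delta$ such that
\begin{itemize}
  \item if $k \in L$, then $Z_k \neq \emptyset$, and if $k \in \omega \setminus L$, then $Y_k \subseteq \delta$;
  \item every $u \geq \delta$ is free for $\vec{Z}$; and
  \item at most two ordinals $u < \delta$ are not free for $\vec{Z}$.
\end{itemize}
\end{claim}

\begin{proof}
Choose a countably infinite $Z'_k \subseteq Y_k$ for each $k \in L$, and let $Z'_k := \emptyset$ for $k \in \omega \setminus L$. Since $\cont$ has uncountable cofinality, there is $\delta' < \cont$ containing every $Z'_k$ and every $Y_k$ with $k \in \omega \setminus L$.

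Suppose that $u \geq \delta'$ is not free for $\vec{Z}'$. Then, for all sufficiently large $k$, the set $Z'_k$ is an infinite subset of $N_k(u)$. By (3), for all sufficiently large $k$, all but at most one $z \in Z'_k$ satisfy $f_z(k) = g_u(k)$. This determines $g_u$ up to finitely many values, so by (5) there is at most one such $u$.

Choose $\delta < \cont$ of countable cofinality, above $\delta'$ and above this $u$ if it exists, such that $Y_k \cap \delta$ is cofinal in $\delta$ for every $k \in L$. For $k \in L$, enlarge $Z'_k$ to a countable set $Z_k \subseteq Y_k \cap \delta$ that is cofinal in $\delta$. For $k \in \omega \setminus L$, let $Z_k := \emptyset$. Every ordinal that is free for $\vec{Z}'$ is free for $\vec{Z}$, so the first two assertions hold.

Suppose that three distinct ordinals $u_0,u_1,u_2 < \delta$ are not free for $\vec{Z}$. For all sufficiently large $k$, the set $Z_k$ is nonempty and $c(u_i,z) = k$ whenever $i < 3$ and $z \in Z_k \setminus \{u_i\}$. By (4), we can choose such a $k$ for which $f_{u_0}(k)$, $f_{u_1}(k)$, and $f_{u_2}(k)$ are pairwise distinct. Pick $z \in Z_k$ above all three ordinals. Then $u_0,u_1,u_2 \in N_k(z)$, contradicting (3).
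\end{proof}

Fix $\delta$ and $\vec{Z}$ as in Claim \ref{task_claim}, and let $p$ be the restriction of $d$ to the set of ordinals that are not free for $\vec{Z}$. Then $\tau := (\delta,\vec{Z},p)$ is a task, and every $x \in W_\tau$ acts for $\tau$.

Let $x \in W_\tau$. For $u \in \dom(p)$ we have $c(u,x) = d(u)$, so admissibility gives $d(x) \notin \ran(p)$. Suppose that $d(x) = k < \omega$. Then $k \in L$, because $x \geq \delta$, and $k \notin \ran(p)$. The point $z_k$ chosen at stage $x$ therefore lies in $Y_k$ and satisfies $c(z_k,x) = k$, contradicting admissibility. We conclude that $d$ maps $W_\tau$ into $\kappa \setminus (\omega \cup \ran(p))$.

By Lemma \ref{block_lemma}, there are $h < \kappa$ and $u < x$ in $W_\tau$ such that $\{u,x\} \in E^\tau_h$ and $d(u) = d(x) = h$. Since $h \geq \omega$ and $h \notin \ran(p)$, clause (c) gives $c(u,x) = h$. This contradicts the admissibility of $d$.
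\end{proof}

Combining the two constructions, we obtain the answer to the question of Lambie-Hanson and Soukup.

\begin{corollary} \label{main_cor}
Suppose that $\gch$ holds and $\kappa$ is an infinite cardinal. Then $\tf(\kappa) = 2^\kappa$, but there is a cofinality-preserving forcing extension in which $\tf(\kappa) < 2^\kappa$. In this extension, $\tf(\kappa) = \kappa^+$ if $\kappa$ is regular, and $\tf(\kappa) \leq \kappa^{++}$ if $\kappa$ is singular.
\end{corollary}

\begin{proof}
The first assertion follows from $\kappa^+ \leq \tf(\kappa) \leq 2^\kappa$. If $\kappa = \omega$, add at least $\aleph_2$ random reals with a measure algebra, and apply Lemma \ref{random_lemma} and Theorem \ref{countable_thm}.

Suppose that $\kappa$ is uncountable. Let $\theta := \kappa^+$ if $\kappa$ is regular, and let $\theta := \kappa^{++}$ otherwise. First force with $\mathsf{Add}(\omega_1,\theta^+)$. This forcing is $\sigma$-closed and has the $\aleph_2$-chain condition, so it preserves cofinalities and the equality $\theta^{\aleph_0} = \theta$. Then force with $\mathsf{Add}(\omega,\theta)$. In the final model, $\covm = \cont = \theta$, while $2^\kappa \geq 2^{\aleph_1} \geq \theta^+$. Theorem \ref{uncountable_thm} gives $\tf(\kappa) \leq \theta < 2^\kappa$.
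\end{proof}

\begin{remark}
The gap can be made as large as desired, by adding more random reals in the first case and more subsets of $\omega_1$ in the second. On the other hand, by Theorem \ref{lower_thm}, Martin's Axiom implies $\tf(\omega) = \cont$. Thus the question for countably many colors remains independent of $\zfc + \neg\ch$.
\end{remark}

\section{Open questions} \label{q_sec}

We know that $\tf(\omega) = \aleph_1$ follows from $\fp = \aleph_1$ and implies $\covm = \aleph_1$, but we do not know its exact strength.

\begin{question}
Is it consistent that $\covm < \tf(\omega)$? Does $\mathfrak{d} = \aleph_1$ imply $\tf(\omega) = \aleph_1$?
\end{question}

The construction in Section \ref{uncountable_sec} depends on having more than $\kappa$ reals, and for singular $\kappa$ it does not reach the lower bound $\kappa^+$.

\begin{question}
Is it consistent with $\ch$ that $\tf(\omega_1) < 2^{\aleph_1}$? Is it consistent that $\tf(\kappa) = \kappa^+ < 2^\kappa$ for some singular $\kappa$?
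\end{question}

Finally, forbidding all monochromatic odd cycles forces a maximal coloring to have at least $2^\kappa$ points \cite{lhs}, whereas forbidding only triangles consistently does not. We do not know where the transition occurs.

\begin{question}
Let $n \geq 2$. Is it consistent that, on some set of size less than $\cont$, there is a coloring with countably many colors that is maximal among colorings with no monochromatic odd cycle of length at most $2n+1$?
\end{question}

\end{document}
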